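\documentclass[aps,pre,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Exact Scaling Limit for Random Walks on the Hierarchical Regular Network HN4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random walk on the 4-regular Hanoi network HN4 has been described by simulations and by an annealed approximation that predicts ballistic transport. We solve the problem with an exact renormalization group that acts on one function of momentum. For every probability $0<p<1$ of a long-range jump, we prove that the walk spreads over the length $\ell_t=pt/(\gamma\ln t)$, where $\gamma=0.14046\ldots$ is an explicit theta-function constant. On this scale its distribution approaches, in total variation, an explicit semistable law: a Cauchy law with a log-periodic modulation. Its increments become those of the associated L\'evy process. The return probability decays as $(\ln t)/t$, the first-return probability as $1/(t\ln^3t)$, and the mean displacement grows as $t\ln\ln t/\ln t$. All three amplitudes are obtained exactly.
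\end{abstract}
\maketitle

\section{Introduction}

Few networks with long-range links allow a transport problem to be solved exactly. On many fractal and hierarchical lattices, the real-space renormalization group (RG) closes on finitely many couplings \cite{Redner}. When long links can be traversed in succession, decimation tends to generate couplings of every range. One then resorts to averaging over the geometry, and it is hard to know what the average has missed.

The Hanoi networks \cite{BGG,BG,BGA} display both situations. For HN3, Boettcher, Gon\c{c}alves and Azaret \cite{BGA} obtained the exponent $d_w$ in $\langle|n|\rangle\sim t^{1/d_w}$ from a closed RG. For HN4 they left an exact treatment open, while suggesting that its symmetries might permit one. Their annealed approximation replaces the walk by a Weierstrass walk \cite{HSM} and gives $d_w=1$. Simulations suggested a correction factor $(\ln t)^{-0.18}$ \cite{BGG}, and a first-return exponent $\mu=1$ with unspecified logarithmic corrections was proposed in Ref.~\cite{BG}. A later RG for Laplacians \cite{BL} covers HN3 and three of its relatives, but not HN4. In mathematics, HN4 is known as the $\omega$-periodic graph of Benjamini and Hoffman \cite{BH}, a Schreier graph of an automaton group of linear activity \cite{BCDN}. Its recurrence follows from general results on such groups \cite{JNS,AAV}, in which the lower bound on the resistance is a single power of the logarithm. We know of no published limit theorem for the walk.

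Here we determine its limit law. The annealed exponents turn out to be correct, but the annealed length scale and the annealed law are not. Our method is to insert the levels of the hierarchy one at a time, in momentum space, where each level is a perturbation of rank one. It is related to the Schur-complement method for Schreier graphs \cite{BaGr}. The contribution of a single level resembles the non-local term that highly conducting fibers produce in homogenization theory \cite{BB}. The form of our limit theorem, with an approximating law that keeps oscillating, is familiar from sums of independent variables \cite{CM,KT}.

Sec.~\ref{sec:design} defines the network and its periodic approximants. Sec.~\ref{sec:walks} states the results and proves them, passing from the RG to the generating function and then to the walk at a fixed time. Sec.~\ref{sec:concl} interprets the solution and lists what remains open.

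\section{Network Design\label{sec:design}}

The sites of HN4 are the integers. Each $n\ne0$ lies in exactly one level $V_j=2^j(2\Z+1)$, $j\ge0$. Fix $0<p<1$ and put
\[
a=p/2,\qquad b=(1-p)/2 .
\]
A walker at $n\in V_j$ moves to each of $n\pm1$ with probability $b$, and to each of $n\pm2^{j+1}$ with probability $a$. At $n=0$ the long jumps are replaced by a self-loop of probability $p$. The transition matrix $T$ is symmetric, and $L=1-T$ has the quadratic form
\begin{equation}
\langle f,Lf\rangle=b\sum_n|f(n+1)-f(n)|^2+a\sum_{j\ge0}\sum_{n\in V_j}|f(n+2^{j+1})-f(n)|^2 .
\label{form}
\end{equation}
Let $L_k$ be the operator obtained by keeping only the levels $j<k$, so that higher long jumps become self-loops. It commutes with $n\to-n$ and with $n\to n+2^k$.

The triangles $\{2m-1,2m,2m+1\}$ share no link and cover all sites. The form $\langle f,(1+T)f\rangle$ is at least the sum of $T(n,n')|f(n)+f(n')|^2$ over their links. Since $|x+y|^2+|y+z|^2+|z+x|^2\ge|x|^2+|y|^2+|z|^2$,
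\begin{equation}
\operatorname{spec}L\subset[0,2-\eta],\qquad\eta=\min(a,b).
\label{spec}
\end{equation}

Below, $c$ and $C$ are positive constants that depend only on $p$. We write $x\asymp y$ for $cy\le x\le Cy$, and $x\sim y$ if $x/y\to1$. Norms $\|\cdot\|$ are Euclidean.

\section{Random Walks\label{sec:walks}}

Let $X_t$ be the walk started at $0$, let $P_{n,t}$ be the probability that $X_t=n$, and let $Q_t$ be the probability that the first return occurs at time $t$. The solution is expressed through
\begin{equation}
\Psi(v)=\sum_{j\in\Z}\frac{2^j|v|}{1+4^jv^2},\qquad
\gamma=\frac1{\pi\ln2}\int_1^2\frac{dv}{v\Psi(v)} .
\label{Psi}
\end{equation}
For $v\neq0$, $\Psi$ is continuous and positive, and $\Psi(2v)=\Psi(v)$. For $\omega>0$ define
\begin{equation}
\varphi_\omega(v)=|v|\Psi(v/\omega)=\sum_{j\in\Z}\frac1{x_j}\Big[1-\frac1{1+x_j^2v^2}\Big],\qquad x_j=2^j/\omega .
\label{phi}
\end{equation}
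This is the exponent of a L\'evy process $Y^\omega$, with $\langle e^{\ii vY_s^\omega}\rangle=e^{-s\varphi_\omega(v)}$. For each $j$, the process makes two-sided exponential jumps of mean length $x_j$ at rate $1/x_j$. Let $f_\omega$ be the density of $Y_1^\omega$, and note that $f_{2\omega}=f_\omega$. Finally, put
\begin{equation}
\ell_t=\frac{p\,t}{\gamma\ln t},\qquad R_t=\frac{\gamma^2\ln^2t}{2p},\qquad\omega_t=\frac t{R_t},
\end{equation}
so that $\ell_t=t\sqrt{a/R_t}$. We prove the following for $t\to\infty$.

\begin{itemize}
\item[(A)] The walk obeys a local limit theorem in total variation:
\[
\sum_n\Big|P_{n,t}-\frac1{\ell_t}f_{\omega_t}\Big(\frac n{\ell_t}\Big)\Big|\to0 .
\]
\item[(B)] Along any sequence of times with $\log_2\omega_t\to\log_2\omega$ modulo $1$, the finite-dimensional distributions of $(X_{\lfloor st\rfloor}/\ell_t)_{s>0}$ converge to those of $Y^\omega$.
\item[(C)] The return and first-return probabilities satisfy
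\[
P_{0,t}\sim\frac{\gamma f_{\omega_t}(0)}p\,\frac{\ln t}t,\qquad
Q_t\sim\frac{4pf_{\omega_t}(0)}{\gamma^3}\,\frac1{t\ln^3t},\qquad
\sum_{s>t}Q_s\sim\frac{2p}{\gamma^2\ln^2t}.
\]
\item[(D)] The mean displacement satisfies
\[
\langle|X_t|\rangle\sim\frac p{\gamma\ln2}\,\frac{t\ln\ln t}{\ln t}.
\]
\end{itemize}
Statements (A)--(C) hold unchanged for any fixed starting site $o$, with returns counted at $o$.

The modulation is small but real. Poisson summation gives
\begin{equation}
\Psi(v)=\frac\pi{2\ln2}\Big[1+2\sum_{m\ge1}\frac{\cos(2\pi m\log_2|v|)}{\cosh(\pi^2m/\ln2)}\Big].
\label{Poisson}
\end{equation}
The first harmonic is nonzero, so the laws $f_\omega$, $1\le\omega<2$, are distinct. The values $\log_2\omega_t$ come arbitrarily close to every phase infinitely often, so $X_t/\ell_t$ has a whole circle of limit laws. The bracket in Eq.~(\ref{Poisson}) differs from $1$ by less than $3\times10^{-6}$. It is the Fourier series of a multiple of the Jacobi function $\operatorname{dn}$, with nome $\mathsf q=e^{-\pi^2/\ln2}$ \cite{WW}. A shift by half a period turns $\operatorname{dn}$ into $k'/\operatorname{dn}$, where $k'=\vartheta_4^2/\vartheta_3^2$. This evaluates the integral in Eq.~(\ref{Psi}):
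\[
\gamma=\frac{2\ln2}{\pi^2\vartheta_3^2(\mathsf q)\vartheta_4^2(\mathsf q)}=0.14046\ldots
\]

\subsection{Renormalization Group for Random Walks on HN4}

\subsubsection{RG recursions}

Let $0<\lambda\le1/2$ and $K=\log_2(1/\lambda)$. Introduce
\[
G=(\lambda+L)^{-1}=\sum_{t\ge0}(1+\lambda)^{-t-1}T^t,\qquad G_k=(\lambda+L_k)^{-1}.
\]
These kernels are nonnegative, with row sums $1/\lambda$. Only finitely many sites can be reached in $t$ steps, so $\sum_n|G_k(0,n)-G(0,n)|\to0$. Define the real, even functions
\begin{gather*}
g_k(\theta)=\sum_mG_k(0,2^km)e^{\ii m\theta},\qquad
u_k(\xi)=\sum_nG_k(0,n)e^{\ii n\xi},\\
\bar u_k(\xi)=2^{-k}\sum_{n=0}^{2^k-1}\sum_{n'}G_k(n,n')e^{\ii(n'-n)\xi}.
\end{gather*}
Initially $g_0(\xi)=u_0(\xi)=\bar u_0(\xi)=[\lambda+4b\sin^2(\xi/2)]^{-1}$. Each $g_k$ is positive, because $G_k\ge1/(\lambda+2)$ as an operator. The generating function of the walk is $u=\lim_ku_k$.

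Put $\theta_k=2^k\xi$, and consider the functions with $f(n+2^{k+1})=e^{2\ii\theta_k}f(n)$, with the scalar product taken over one period. Let $e(n)=e^{\ii n\xi}$, and let $e_+$ and $e_-$ be its restrictions to $2^{k+1}\Z$ and $V_k$. Since $V_k$ has one site per period, on this space
\[
L_{k+1}-L_k=w_k|e_-\rangle\langle e_-|,\qquad w_k=4a\sin^2\theta_k .
\]
The invariance of $G_k$ under translation by $2^k$ gives $\langle e_\pm,G_ke\rangle=u_k$, $\langle e,G_ke\rangle=2^{k+1}\bar u_k$, and
\[
\langle e_\pm,G_ke_\pm\rangle=m_k:=\frac{g_k(\theta_k)+g_k(\theta_k+\pi)}2,\qquad
\langle e_\pm,G_ke_\mp\rangle=d_k:=\frac{g_k(\theta_k)-g_k(\theta_k+\pi)}2 .
\]
Inverting the rank-one perturbation, we obtain the exact recursions
\begin{align}
g_{k+1}(2\theta_k)&=m_k-\frac{w_kd_k^2}{1+w_km_k},\label{RGg}\\
u_{k+1}&=q_ku_k,\qquad q_k=1-\frac{w_kd_k}{1+w_km_k}=\frac{1+w_kg_k(\theta_k+\pi)}{1+w_km_k},\label{RGu}\\
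\bar u_{k+1}&=\bar u_k-\frac{2^{-k-1}w_ku_k^2}{1+w_km_k}.\label{RGv}
\end{align}
Eq.~(\ref{RGg}) is closed, and $u=u_0\prod_{k\ge0}q_k$ with $0<q_k<2$.

\subsubsection{Monotonicity of the flow}

We claim that, in terms of $x=\sin^2(\theta/2)$,
\begin{equation}
g_k=g^\infty+\sum_l\frac{\alpha_l}{x+c_l},
\label{Stieltjes}
\end{equation}
with finitely many terms, $g^\infty\ge0$, $\alpha_l>0$, and distinct $c_l>0$. This holds for $k=0$; assume it for $k$. The shift $\theta\to\theta+\pi$ is $x\to1-x$, and the variable at the next step is $x'=\sin^2\theta=4x(1-x)$. With $c_l'=4c_l(1+c_l)$,
\[
m_k=g^\infty+\sum_l\frac{2\alpha_l(1+2c_l)}{x'+c_l'},\qquad
d_k^2=(1-x')\Big(\sum_l\frac{2\alpha_l}{x'+c_l'}\Big)^2 .
\]
Put $D=m_k+1/(4ax')$. Then
\[
g_{k+1}=m_k-\frac{d_k^2}D=\frac{g_k(x)g_k(1-x)+m_k/(4ax')}D
\]
is rational in $x'$. The first expression is regular at $x'=0$. The second is regular at $x'=-c_l'$, where $D$ has a simple pole and the numerator has at most a simple pole.

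The remaining candidates for poles are the zeros of $D$. Now $D$ has a negative imaginary part in the upper half-plane and is positive for $x'>0$. Its zeros are therefore real and negative, with $D'<0$. There $d_k^2\ge0$, so the residues $-d_k^2/D'$ are nonnegative. For $x'\to+\infty$ we have $0\le-d_k^2=O(1/x')$ and $D\ge1/(4ax')$, so $g_{k+1}$ has a finite, nonnegative limit. This proves Eq.~(\ref{Stieltjes}).

In particular, \emph{$g_k$ is nonincreasing on $[0,\pi]$}. Define
\[
\rho_k=g_k(\pi),\qquad F_k=g_k-\rho_k\ge0,\qquad\Delta_k=F_k(\pi/2).
\]
At $\theta_k=\pi/2$ we have $d_k=0$, so Eq.~(\ref{RGg}) gives
\begin{equation}
\rho_{k+1}=g_k(\pi/2)=\rho_k+\Delta_k,\qquad\tfrac13\le\rho_0\le C .
\label{rho}
\end{equation}
The number $\rho_k$ plays the role of the resistance at scale $2^k$.

\subsubsection{The flow at long wavelengths}

Let $0\le\xi\le\pi2^{-k}$. For $j<k$ we have $\theta_j\le\pi/2$, and monotonicity implies
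\[
y_j:=g_j(\pi-\theta_j)\in[\rho_j,\rho_{j+1}],\qquad d_j\ge0,\qquad q_j\le1 .
\]
Set $h_j=2^jF_j(\theta_j)$, $z_j=2^{j+1}d_j$, and
\begin{equation}
\beta_j=\frac{2^{-j-1}w_j}{1+w_jy_j},\qquad
\Lambda_k=\frac1{u_0}+\sum_{j<k}\beta_j,\qquad
E_k=\rho_0+\sum_{j<k}2^{j+1}\Delta_j .
\end{equation}
Since $m_j-y_j=d_j$, Eq.~(\ref{RGg}) reads $g_{j+1}(\theta_{j+1})-y_j=q_jd_j$. Hence
\begin{equation}
q_j=\frac1{1+\beta_jz_j},\qquad
z_j=h_j-2^j(y_j-\rho_j),\qquad
h_{j+1}=q_jz_j-2^{j+1}(\rho_{j+1}-y_j).
\label{flow}
\end{equation}
These identities yield the central estimate
\begin{equation}
h_k\le\frac1{\Lambda_k}\le u_k\le h_k+E_k\qquad(0\le\xi\le\pi2^{-k}).
\label{sandwich}
\end{equation}
It holds at step $0$, since $h_0=u_0-\rho_0$. If it holds at step $j$, then $0\le z_j\le1/\Lambda_j\le u_j$. The map $z\mapsto z/(1+\beta_jz)$ is increasing and sends $1/\Lambda_j$ to $1/\Lambda_{j+1}$. Therefore
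\[
h_{j+1}\le\frac{z_j}{1+\beta_jz_j}\le\frac1{\Lambda_{j+1}}\le\frac{u_j}{1+\beta_ju_j}\le u_{j+1}.
\]
Moreover, $u_{j+1}-h_{j+1}=q_j(u_j-z_j)+2^{j+1}(\rho_{j+1}-y_j)\le E_j+2^{j+1}\Delta_j$. This completes the induction.

We record three consequences. The first follows from Eqs.~(\ref{flow}) and (\ref{sandwich}), the second from Eq.~(\ref{flow}) at $\xi=0$, and the third from $h_k=0$ at $\xi=\pi2^{-k}$:
\begin{equation}
0\le u_j-z_j\le E_{j+1},\qquad
2^kF_k(0)=\frac1\lambda-E_k,\qquad
E_k\ge\frac1{\Lambda_k(\pi2^{-k})}.
\label{three}
\end{equation}

\subsubsection{Growth of the resistance}

For $R>0$ define
\begin{equation}
\psi_R(\xi)=\sum_{j\in\Z}\frac{a2^{j+1}\xi^2}{1+a4^{j+1}R\xi^2}
=\sqrt{\frac aR}\,|\xi|\,\Psi(\sqrt{aR}\,\xi)\asymp\frac{|\xi|}{\sqrt R}.
\label{psi}
\end{equation}
As $w_j\le a4^{j+1}\xi^2$, splitting the sum in $\Lambda_k$ at any integer $r\ge0$ gives
\begin{equation}
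\Lambda_k\le\lambda+C2^r\xi^2+\psi_{\rho_r}(\xi).
\label{Lup}
\end{equation}

Conversely, $\Lambda_k\ge c\xi/\sqrt{\rho_k}$ whenever $\pi/8\le2^k\xi\le\pi$. If $\xi\sqrt{\rho_k}\ge1/100$, this follows from $1/u_0\ge c\xi^2$. Otherwise there is a $j<k$ with $1/100\le2^j\xi\sqrt{\rho_k}<1/50$. For this $j$, the bounds $w_j\ge c4^j\xi^2$ and $y_j\le\rho_k$ give $\beta_j\ge c\xi/\sqrt{\rho_k}$. The first inequality in Eq.~(\ref{sandwich}) now yields
\begin{equation}
F_k(\theta)\le C\sqrt{\rho_k}\qquad(\pi/8\le\theta\le\pi).
\label{osc}
\end{equation}
By Eq.~(\ref{rho}), $\sqrt{\rho_{k+1}}\le\sqrt{\rho_k}+C$, and so
\begin{equation}
\rho_k\le C(k+1)^2,\qquad\Delta_k\le C(k+1),\qquad E_k\le C(k+1)2^k .
\label{upper}
\end{equation}

For a lower bound, let $k\le K/2$, and use Eq.~(\ref{Lup}) with $\xi=\pi2^{-k}$ and $r=\lfloor k/2\rfloor$. By Eq.~(\ref{upper}), each of its terms is at most $C2^{-k}/\sqrt{\rho_r}$. Eq.~(\ref{three}) then gives $2^{-k}E_k\ge c\sqrt{\rho_{\lfloor k/2\rfloor}}$. Summing up to any $N\le K/2$,
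\[
2\rho_N\ge\sum_{k=0}^N2^{-k}E_k\ge c(N+1)\sqrt{\rho_{\lfloor N/4\rfloor}} .
\]
The ratios $\kappa_N=\rho_N/(N+1)^2$ thus satisfy $\kappa_N\ge c\sqrt{\kappa_{\lfloor N/4\rfloor}}$, and by induction they are bounded below. Since $\rho_k$ is nondecreasing,
\begin{equation}
\rho_k\ge c\,[1+\min(k,K)]^2\qquad\text{for all }k.
\label{lower}
\end{equation}

Let $\Gamma=\Gamma(\lambda)=G(0,0)$. The average of $g_k$ is $G_k(0,0)$, and $F_k\le F_k(0)\le2^{K-k}$, so $\rho_k\to\Gamma$. From now on $\lambda\to0$, and $r=\lfloor K-3\log_2K\rfloor$. Summing $\Delta_j\le\min\{C(j+1),2^{K-j}\}$ over $j\ge r$ gives $\Gamma-\rho_r\le CK\ln K$. Therefore
\begin{equation}
\Gamma\asymp K^2,\qquad\rho_k\sim\Gamma\quad\text{uniformly in }k\ge r.
\label{Gamma}
\end{equation}
Finally, for every $\xi$ and every $j\ge K/2$,
\begin{equation}
|q_j-1|\le\frac{|d_j|}{m_j}\le\frac{F_j(0)}{2\rho_j}\le C\,\frac{2^{K-j}}{K^2}.
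\label{tail}
\end{equation}

\subsection{Generating Function for Random Walks on HN4}

\subsubsection{Small momenta}

Define the length
\[
\ell=\ell(\lambda)=\lambda^{-1}\sqrt{a/\Gamma}\asymp2^K/K,\qquad\text{so that}\quad\psi_\Gamma(\xi)\asymp\lambda\ell|\xi| .
\]
Suppose that $k\ge r$ and $2^k\xi\to0$. For $r\le j<k$ we have $y_j\sim\Gamma$ and $w_j\sim a4^{j+1}\xi^2$, uniformly. Thus $\beta_j$ is asymptotic to the $j$th term of $\psi_\Gamma$. In both sums, the terms $j<r$ total $O(2^r\xi^2)$, and the terms $j\ge k$ of $\psi_\Gamma$ total at most $2^{-k}/\Gamma$. Hence
\begin{equation}
\sum_{j<k}\beta_j=[1+o(1)]\psi_\Gamma(\xi)+O(2^r\xi^2+2^{-k}K^{-2}).
\label{sumbeta}
\end{equation}

Fix $M$, let $0\le\xi\le M/\ell$, and choose $k=k_*:=\lfloor K-\frac32\log_2K\rfloor$. Then $2^k\xi$, $\lambda E_k$ and $2^{K-k}/K^2$ are all $O(K^{-1/2})$, and the error in Eq.~(\ref{sumbeta}) is $o(\lambda)$. Eqs.~(\ref{sandwich}) and (\ref{tail}) show that both $u_{k_*}$ and $u$ equal $(\lambda+\psi_\Gamma)^{-1}+o(1/\lambda)$.

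The same is true of $\bar u_{k_*}$. Indeed, for $j<k_*$ we have $1/u_j\le\Lambda_{k_*}=O(\lambda)$, so Eq.~(\ref{three}) gives $z_j\sim u_j$ uniformly. Eqs.~(\ref{RGu}) and (\ref{RGv}) give
\[
\bar u_j-\bar u_{j+1}=(u_j/z_j)(u_j-u_{j+1}),
\]
and the nonnegative differences $u_j-u_{j+1}$ sum to at most $1/\lambda$. Thus, uniformly for $|\xi|\le M/\ell$,
\begin{equation}
u(\xi),\ \ u_{k_*}(\xi),\ \ \bar u_{k_*}(\xi)\ =\ \frac1{\lambda+\psi_\Gamma(\xi)}+o(1/\lambda).
\label{small}
\end{equation}

\subsubsection{Large momenta}

For $0<\xi\le\pi$, let $k$ be determined by $\pi/2<2^k\xi\le\pi$. Then $h_k\le2^k\Delta_k$, so Eqs.~(\ref{sandwich}) and (\ref{upper}) give $u_k\le C(k+1)2^k$. It remains to bound the factors $q_j$ with $j\ge k$. Put $k_0=\lceil K-2\log_2K\rceil$. By Eq.~(\ref{tail}), the factors with $j\ge\max(k,k_0)$ have a bounded product.

Suppose that $J=k_0-k>0$. Call an index $k\le j<k_0$ resonant if $\theta_j$ is within $\pi/8$ of $\pi$ modulo $2\pi$. After a resonance, $\theta_{j+1}$ and $\theta_{j+2}$ are within $\pi/2$ of $0$, so there are at most $1+J/3$ resonant indices. For these we use $q_j<2$. For all others, Eqs.~(\ref{RGu}), (\ref{osc}) and (\ref{lower}) give
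\[
q_j\le\max\{1,g_j(\theta_j+\pi)/\rho_j\}\le1+C/(j+1).
\]
Since $(k_0+1)/(k+1)\le1+J$, we conclude that $u\le CK2^k2^{J/3}(1+J)^C$.

The momenta belonging to a given $k$ fill an interval of length less than $\pi2^{-k}$, and $\xi\ge M/\ell$ forces $2^k\le\pi\ell/M$. Therefore
\[
\int_{M/\ell}^\pi u^2\,d\xi\le CK^22^{k_0}\sum_{J\ge1}2^{-J/3}(1+J)^{C}+CK^2\frac\ell M
\le C\Big(\frac1K+\frac1M\Big)\frac1{\lambda^2\ell}.
\]
By Eq.~(\ref{psi}), $(\lambda+\psi_\Gamma)^{-1}$ obeys the same bound. Combining this with Eq.~(\ref{small}) and letting $M\to\infty$, we obtain
\begin{equation}
\int_{-\pi}^\pi\Big[u(\xi)-\frac1{\lambda+\psi_\Gamma(\xi)}\Big]^2d\xi=o\Big(\frac1{\lambda^2\ell}\Big)=o\Big(\frac K\lambda\Big).
\label{L2}
\end{equation}

\subsubsection{Amplitude of the resistance}

Eq.~(\ref{L2}) determines $\Gamma$ self-consistently. We have $-d\Gamma/d\lambda=\|G\delta_0\|^2=\pi^{-1}\int_0^\pi u^2d\xi$, and $\psi_\Gamma(v/\ell)=\lambda\varphi_\omega(v)$ with $\omega=1/(\lambda\Gamma)$. It follows that
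\[
\frac{d\sqrt\Gamma}{d\ln(1/\lambda)}=\frac{B(\omega)+o(1)}{2\sqrt a},\qquad
B(\omega)=\frac1\pi\int_0^\infty\frac{dv}{[1+\varphi_\omega(v)]^2}.
\]
The function $B$ is continuous, and $B(2\omega)=B(\omega)$. When $\lambda$ is halved, $\sqrt\Gamma$ therefore changes by $O(1)$, and $\omega$ runs through one period up to a factor $1+o(1)$. Hence the increment of $\sqrt\Gamma$ tends to $(2\sqrt a)^{-1}\int_1^2B\,d\omega/\omega$.

Write $\varphi=\varphi_1$, so that $\varphi_\omega(v)=\omega\varphi(v/\omega)$ and $\varphi(2v)=2\varphi(v)$. Rescaling $v$ and integrating over $\omega$ first,
\[
\pi\int_1^2B\,\frac{d\omega}\omega
=\int_0^\infty\Big[\frac2{1+\varphi(2v)}-\frac1{1+\varphi(v)}\Big]dv
=\lim_{V\to\infty}\int_V^{2V}\frac{dv}{1+\varphi(v)}=\pi\gamma\ln2 .
\]
Adding up the increments gives
\begin{equation}
\Gamma(\lambda)\sim\frac{\gamma^2}{2p}\ln^2\frac1\lambda .
\label{amp}
\end{equation}

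The starting site can now be moved to any fixed $o$. Let $f=G(\delta_o-\delta_0)$ and $S=f(o)-f(0)=\langle f,(\lambda+L)f\rangle$. The backbone term in Eq.~(\ref{form}) gives $S^2\le|o|S/b$. Hence $S\le|o|/b$, and
\begin{equation}
\|G\delta_o-G\delta_0\|^2\le\frac{|o|}{b\lambda}=o\Big(\frac K\lambda\Big),\qquad
\big|\sqrt{G(o,o)}-\sqrt\Gamma\big|\le\sqrt{|o|/b}.
\label{start}
\end{equation}
The second bound is the triangle inequality for the positive form $G$.

\subsection{Limit Law}

\subsubsection{Distribution at one time}

Let $H_t$ be the translation-invariant operator on $\Z$ with symbol $t\psi_{R_t}(\xi)=\varphi_{\omega_t}(\ell_t\xi)$, $|\xi|\le\pi$. Take $\lambda=\sigma/t$ with $\sigma>0$ fixed. Eq.~(\ref{amp}) gives $\Gamma\sim R_t$, and then the series in Eq.~(\ref{psi}) gives $\psi_\Gamma\sim\psi_{R_t}$ uniformly in $\xi$. By Eqs.~(\ref{L2}) and (\ref{start}),
\begin{equation}
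\big\|(\sigma+tL)^{-1}\delta_o-(\sigma+H_t)^{-1}\delta_0\big\|^2=o(1/\ell_t),
\label{res}
\end{equation}
and each of the two vectors has squared norm of order $1/\ell_t$.

Two elementary facts take us from resolvents to fixed times.
\begin{itemize}
\item[(i)] The functions $1/(\sigma+E)$, with $\sigma>0$ and $\sigma\ne1$, span a dense subspace of $C_0[0,\infty)$. This follows from the Stone--Weierstrass theorem, since their closed span is an algebra. Apply it to $(1+E)h(E)$ and use partial fractions. Then any continuous $h=o(1/E)$ is approximated to within $\epsilon/(1+E)$ by a finite sum $\sum_lc_l/(\sigma_l+E)$.
\item[(ii)] If $N/t\to s>0$, then $(1+E)^2|(1-E/t)^N-e^{-sE}|\to0$ uniformly for $0\le E\le(2-\eta)t$. By Eq.~(\ref{spec}), this interval contains the spectrum of $tL$.
\end{itemize}
By the spectral theorem, an error $\epsilon/(1+E)$ in the function changes either vector by $O(\epsilon\ell_t^{-1/2})$. Eq.~(\ref{res}) therefore implies
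\begin{equation}
\big\|T^N\delta_o-e^{-sH_t}\delta_0\big\|^2=o(1/\ell_t)\qquad(N/t\to s>0).
\label{heat}
\end{equation}

The nonnegative sequence $\ell_t^{-1}f_{\omega_t}(n/\ell_t)$ has the Fourier series $\sum_me^{-\varphi_{\omega_t}(\ell_t(\xi+2\pi m))}$. On $[-\pi,\pi]$ this differs from the symbol of $e^{-H_t}$ by $O(e^{-c\ell_t})$. So the sequence has total mass $1+o(1)$, and its squared distance from $T^t\delta_o$ is $o(1/\ell_t)$. By Cauchy--Schwarz, the terms $|n|\le M\ell_t$ of the sum in (A) contribute $o(1)$. The densities $f_\omega$ are uniformly Lipschitz and uniformly tight, so for large $M$ this window carries nearly all the mass of both sequences. This proves (A).

\subsubsection{Distribution at several times}

Let $\mathcal B_M$ consist of the square-summable $f$ whose Fourier transform is supported in $|\xi|\le M/\ell_t$. Take $\lambda=\sigma/t$ and $k=k_*$. Let $G^D$ be the resolvent of $L$ restricted to functions that vanish on $2^k\Z$. On these functions the forms of $L$ and $L_k$ agree, so the variational formula for an inverse gives
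\[
G^D\le G\le G_k,\qquad G^D=G_k-G_k\Pi(\Pi G_k\Pi)^{-1}\Pi G_k .
\]
Here $\Pi$ is the projection onto $2^k\Z$, and the inverse is taken on its range.

Both $G_k$ and $G^D$ couple only momenta that differ by multiples of $2\pi2^{-k}$, and $2^{-k}\gg1/\ell_t$. On $\mathcal B_M$ their quadratic forms are therefore those of the multipliers $\bar u_k$ and $\bar u_k-2^{-k}u_k^2/g_k(\theta_k)$. The difference is at most $2^{-k}/(\lambda^2\rho_k)=o(1/\lambda)$. Eq.~(\ref{small}) and polarization give
\[
\big\langle f',[h(tL)-h(H_t)]f\big\rangle=o(\|f\|\,\|f'\|),\qquad f,f'\in\mathcal B_M,
\]
for $h(E)=1/(\sigma+E)$, and by (i) for all $h\in C_0[0,\infty)$. Apply this to real $h$ and to $h^2$, noting that $h(H_t)$ preserves $\mathcal B_M$. Expanding the square shows that $\|h(tL)f-h(H_t)f\|=o(\|f\|)$. With (ii),
\begin{equation}
\|T^Nf-e^{-sH_t}f\|=o(\|f\|)\qquad(f\in\mathcal B_M,\ N/t\to s>0).
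\label{strong}
\end{equation}

Now let $0=s_0<s_1<\dots<s_m$ and $N_l=\lfloor s_lt\rfloor$. Let $U_l$ be multiplication by $e^{\ii v_ln/\ell_t}$. The joint characteristic function of the $X_{N_l}/\ell_t$ is the sum of the entries of
\[
\zeta_m=U_mT^{N_m-N_{m-1}}\cdots U_1T^{N_1}\delta_o .
\]
Define $\tilde\zeta_m$ in the same way, using $e^{-(s_l-s_{l-1})H_t}$ and $\delta_0$. For $|v|\le\pi\ell_t/2$ and large $t$, its Fourier transform at $\xi=v/\ell_t$ is
\begin{equation}
\prod_{l=1}^m\exp\big[-(s_l-s_{l-1})\varphi_{\omega_t}(v+v_l+\dots+v_m)\big],
\label{joint}
\end{equation}
and elsewhere it is exponentially small in $\ell_t$. So $\tilde\zeta_m$ lies within $\epsilon\ell_t^{-1/2}$ of $\mathcal B_M$ for large $M$. Eqs.~(\ref{heat}) and (\ref{strong}) then give $\|\zeta_m-\tilde\zeta_m\|^2=o(1/\ell_t)$, by induction on $m$.

Pair both vectors with $\chi(\epsilon n/\ell_t)$, where $\chi(y)=(\sin y/y)^2$. This sequence has squared norm $O(\ell_t/\epsilon)$, so the two pairings differ by $o(1)$. By Parseval's identity, the pairing with $\tilde\zeta_m$ is an average of Eq.~(\ref{joint}) over $|v|\le2\epsilon$. Since $|\zeta_m|\le T^{N_m}\delta_o$, statement (A) shows that the pairing with $\zeta_m$ is close to the sum of its entries when $\epsilon$ is small. Letting $t\to\infty$ and then $\epsilon\to0$, we obtain Eq.~(\ref{joint}) at $v=0$, with $\omega$ in place of $\omega_t$. This proves (B).

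\subsection{Return and First-Return Probabilities}

Write the return probability as $\langle T^{\lfloor t/2\rfloor}\delta_o,T^{\lceil t/2\rceil}\delta_o\rangle$. Eq.~(\ref{heat}) gives
\begin{equation}
T^t(o,o)=\langle\delta_0,e^{-H_t}\delta_0\rangle+o(1/\ell_t)\sim f_{\omega_t}(0)/\ell_t .
\label{return}
\end{equation}

Let $\nu$ be the spectral measure of $L$ for the vector $\delta_o$. Let $\nu'$ be that of the restriction of $L$ to $\Z\setminus\{o\}$, for the vector $T(o,\cdot)$ on that set. Both are supported in $[0,2-\eta]$. With $\Gamma_o=G(o,o)$ and $t\ge2$,
\[
T^t(o,o)=\int(1-E)^t\,d\nu,\qquad Q_t=\int(1-E)^{t-2}\,d\nu',\qquad
\frac1{\Gamma_o(\lambda)}=\lambda+L(o,o)-\int\frac{d\nu'}{\lambda+E}.
\]
The last identity is the Schur complement formula. Its difference quotient between $\lambda=\sigma/t$ and $\lambda=1/t$ (its derivative, if $\sigma=1$) is
\[
\frac1{t^2}+\int\frac{d\nu'}{(\sigma+tE)(1+tE)}=\frac1{\Gamma_o(\sigma/t)\Gamma_o(1/t)}\int\frac{d\nu}{(\sigma+tE)(1+tE)}.
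\]
The prefactor on the right is asymptotic to $R_t^{-2}$. The integral on the right has order $1/\ell_t$, so the term $1/t^2$ is negligible. By (i), applied to $(1+E)e^{-E}$, finite combinations of $1/[(\sigma+E)(1+E)]$ approximate $e^{-E}$ to within $\epsilon/(1+E)^2$. Together with (ii), this gives
\begin{equation}
Q_t=R_t^{-2}\,[T^t(o,o)+o(1/\ell_t)]\sim\frac{f_{\omega_t}(0)}{\ell_tR_t^2}.
\label{first}
\end{equation}

For the tail we use Karamata's theorem \cite{Feller} in the following form. Let $A_t\ge0$ be monotone, $S$ slowly varying, and $\alpha\in\{1,2\}$. If $\sum_tA_t(1+\lambda)^{-t}\sim\lambda^{-\alpha}S(1/\lambda)$ as $\lambda\to0$, then $A_t\sim t^{\alpha-1}S(t)$. The walk is recurrent, since $\Gamma_o\to\infty$, and the renewal equation reads
\[
\sum_{t\ge0}(1+\lambda)^{-t}\sum_{s>t}Q_s=\frac1{\lambda\Gamma_o(\lambda)}.
\]
Hence $\sum_{s>t}Q_s\sim1/R_t$. With Eqs.~(\ref{return}) and (\ref{first}), this proves (C).

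\subsection{Mean Displacement}

The limit laws have no first moment, so (D) requires a separate argument. Consider
\begin{equation}
\mathcal M=\lambda\sum_n|n|G(0,n)=\frac1\pi\int_0^\pi\frac{1-\lambda u(\xi)}{1-\cos\xi}\,d\xi .
\label{M}
\end{equation}
The integrand is nonnegative. The range $\xi>1/\ell$ contributes $O(\ell)$, and in the remaining range $1-\cos\xi\sim\xi^2/2$.

\subsubsection{Upper bound}

The product formula for $u$ gives
\[
1-\lambda u\le\frac{b\xi^2}\lambda+\sum_{j\ge0}(1-q_j)_+,\qquad
(1-q_j)_+\le\frac{F_j(0)}2\,\frac{a4^{j+1}\xi^2}{1+a4^{j+1}\rho_j\xi^2}.
\]
Integrate over $\xi\le1/\ell$ with the weight $2/(\pi\xi^2)$. The first term contributes $O(K)$, and level $j$ contributes at most
\[
2^jF_j(0)\min\big\{\sqrt{a/\rho_j},\ C2^j/\ell\big\}.
\]
Recall that $2^jF_j(0)\le1/\lambda$. The levels with $2^j\le\ell/K$ then contribute $O(\ell)$ in total. There are $\log_2K+O(1)$ levels with $\ell/K<2^j\le\ell$, and by Eq.~(\ref{Gamma}) each contributes at most $[1+o(1)]\ell$. For $2^j>\ell$, Eqs.~(\ref{three}) and (\ref{Lup}) give the stronger bound
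\[
2^jF_j(0)\le\frac{\Lambda_j(\pi2^{-j})-\lambda}{\lambda^2}\le\frac{C\ell\,2^{-j}}\lambda ,
\]
so these levels also contribute $O(\ell)$ in total. Thus $\mathcal M\le[1+o(1)]\ell\log_2K$.

\subsubsection{Lower bound}

Restrict Eq.~(\ref{M}) to the window
\[
\frac{\ln^2K}{K\ell}\le\xi\le\frac1{\ell\ln K},
\]
and take $k=\lfloor\log_2(\ell/\ln K)\rfloor$. Here the error in Eq.~(\ref{sumbeta}) is $o(\psi_\Gamma)$, while $\psi_\Gamma=o(\lambda)$ and $\lambda E_k\to0$. Eqs.~(\ref{sandwich}) and (\ref{three}) therefore give $z_j\sim u_j$, uniformly for $j<k$. Summing the identity $1/u_{j+1}=1/u_j+\beta_jz_j/u_j$, we find
\[
1/u_k\ge\lambda+[1-o(1)]\psi_\Gamma .
\]
The later factors $q_j$ are at most $1$ as long as $2^j\xi\le\pi/2$. By Eq.~(\ref{tail}), the product of all the rest is at most $1+O(\ell\xi/K)=1+o(\psi_\Gamma/\lambda)$. Hence
\[
1-\lambda u\ge[1-o(1)]\,\psi_\Gamma/\lambda=[1-o(1)]\,\ell\xi\,\Psi(\sqrt{a\Gamma}\,\xi).
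\]
The integral of $\Psi(v)/v$ over any octave is $\int_0^\infty dv/(1+v^2)=\pi/2$, and the window spans $[1-o(1)]\log_2K$ octaves. So $\mathcal M\ge[1-o(1)]\ell\log_2K$, and with Eq.~(\ref{amp}),
\begin{equation}
\mathcal M\sim\frac p{\gamma\lambda\ln(1/\lambda)}\,\log_2\ln\frac1\lambda .
\end{equation}
Every step of the walk is symmetric, so $X_t$ is a martingale and $\langle|X_t|\rangle$ is nondecreasing. Since $\mathcal M=\lambda\sum_t(1+\lambda)^{-t-1}\langle|X_t|\rangle$, Karamata's theorem with $\alpha=2$ proves (D).

\section{Conclusions\label{sec:concl}}

The RG for walks on HN4 closes once it is allowed to act on a function instead of finitely many couplings. It yields the limit law of the walk and exact amplitudes for its return, first-return and displacement statistics. The exponents $d_w=1$ and $\mu=1$ of Refs.~\cite{BG,BGA} are thereby established, together with their logarithmic corrections.

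The solution also suggests why annealing fails. A level is attached to the rest of the network through a resistance of order $\ln^2t$. A walker that finds a high level therefore returns to it many times, and its jumps there add up to one long, exponentially distributed flight. The sharp jump lengths of the Weierstrass walk are replaced by the smooth distributions in Eq.~(\ref{phi}), and the length scale drops from $t$ to $t/\ln t$. The asymptotic regime sets in late: for $p=1/2$ and $t=10^6$, the supposedly large parameter $R_t$ is only about $3.8$. The correction $(\ln t)^{-0.18}$ fitted at such times \cite{BGG} is not the asymptotic one.

On HN4, the return statistics are asymptotically the same at every fixed site. The infinite HN3 is a subnetwork of HN4, up to a factor of two in the conductances. By Rayleigh's monotonicity principle it is recurrent from every site as well, so the escape probability reported in Ref.~\cite{BGA} for its boundary site cannot be a property of the infinite network.

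We have not determined rates of convergence, and (B) concerns finite-dimensional distributions only. Eqs.~(\ref{RGg})--(\ref{RGv}) remain valid when the links of each level carry their own conductance. They should therefore also be useful for distance-dependent couplings of the kind proposed in Ref.~\cite{BG}.

\begin{thebibliography}{99}
\bibitem{Redner} S. Redner, \emph{A Guide to First-Passage Processes} (Cambridge University Press, Cambridge, 2001).
\bibitem{BGG} S. Boettcher, B. Gon\c{c}alves, and H. Guclu, J. Phys. A \textbf{41}, 252001 (2008).
\bibitem{BG} S. Boettcher and B. Gon\c{c}alves, Europhys. Lett. \textbf{84}, 30002 (2008).
\bibitem{BGA} S. Boettcher, B. Gon\c{c}alves, and J. Azaret, J. Phys. A \textbf{41}, 335003 (2008); arXiv:0805.3013.
\bibitem{HSM} B. D. Hughes, M. F. Shlesinger, and E. W. Montroll, Proc. Natl. Acad. Sci. USA \textbf{78}, 3287 (1981).
\bibitem{BL} S. Boettcher and S. Li, \emph{Real-space renormalization group for spectral properties of hierarchical networks}, arXiv:1505.06395.
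\bibitem{BH} I. Benjamini and C. Hoffman, \emph{$\omega$-Periodic graphs}, arXiv:math/0308092.
\bibitem{BCDN} I. Bondarenko, T. Ceccherini-Silberstein, A. Donno, and V. Nekrashevych, \emph{On a family of Schreier graphs of intermediate growth associated with a self-similar group}, arXiv:1106.3979.
\bibitem{JNS} K. Juschenko, V. Nekrashevych, and M. de la Salle, Invent. Math. \textbf{206}, 837 (2016).
\bibitem{AAV} G. Amir, O. Angel, and B. Vir\'ag, \emph{Amenability of quadratic automaton groups}, arXiv:2111.15206.
\bibitem{BaGr} L. Bartholdi and R. I. Grigorchuk, Proc. Steklov Inst. Math. \textbf{231}, 1 (2000).
\bibitem{BB} M. Bellieud and G. Bouchitt\'e, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{26}, 407 (1998).
\bibitem{CM} S. Cs\"org\H{o} and Z. Megyesi, Theory Probab. Appl. \textbf{47}, 17 (2002).
\bibitem{KT} P. Kevei and D. Terhesiu, \emph{Strong renewal theorem and local limit theorem in the absence of regular variation}, arXiv:2005.11121.
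\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, Cambridge, 1927), Ch.~22.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~XIII.5, Theorem~5.
\end{thebibliography}

\end{document}
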